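# How much machinery does your Laplace error bound need? Elementary proofs of the finite-sample bounds of Kasprzak, Giordano and Broderick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak, Giordano and Broderick (2025) proved a computable bound of order $d/\sqrt n$ on the total variation error of the Laplace approximation, with companion bounds for means and covariances. Their proof and its later streamlined versions rest on the log-Sobolev inequality for strongly log-concave measures on a convex domain. We prove the total variation bound, with smaller constants, by applying the fundamental theorem of calculus along a rotation of two independent Gaussian vectors. The argument uses no entropy, no log-concavity of the posterior and no quoted functional inequality. We also recover both companion bounds at full strength, using quantile functions and integration by parts.

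## 1. Introduction

### 1.1 Motivation

The Laplace approximation replaces a posterior by the Gaussian with the same mode and the same curvature at the mode. Kasprzak, Giordano and Broderick (2025), henceforth KGB, gave explicit finite-sample guarantees for it. Their main theorem (Theorem 17) bounds the total variation error by a model-dependent multiple of $d/\sqrt n$ plus two tail terms, where $d$ is the dimension and $n$ is the sample size. Their Theorems 18 and 20 treat the 1-Wasserstein distance and second moments.

The essential hypotheses are elementary: a third-derivative bound near the mode and a likelihood gap away from it. But the obvious argument, which bounds the size of the cubic Taylor remainder, gives only $d^{3/2}/\sqrt n$. KGB reach the right order by working with the *gradient* of the remainder, through a log-Sobolev inequality on a domain with boundary. We show that calculus suffices for this step.

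### 1.2 Our contribution

We give a proof of KGB's main theorem that

- holds under their assumptions, one of which can be relaxed,
- yields a bound no larger than theirs for every $n$ and $d$,
- does not use the Kullback–Leibler divergence, Pinsker's inequality or the Bakry–Émery criterion,
- does not use log-concavity of the posterior, even locally.

The main change is to *extend* the Taylor remainder from the ball to the whole space, where earlier proofs *restrict* both measures to the ball. The reference measure then remains an exact Gaussian, and one rotation identity is available. We apply it twice: to $\|x\|^2$, which bounds a second moment, and to an indicator, which bounds the distance by that moment.

For the two companion theorems, an explicit coupling replaces the log-Sobolev and transportation-entropy inequalities. Thus all three of KGB's main results receive self-contained proofs.

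### 1.3 Related work

Table 1 lists the tools behind the bounds closest to ours.

| Work | Tools for the leading total variation term |
|---|---|
| KGB | log-Sobolev inequality on a ball, Pinsker's inequality |
| Katsevich (2023b); Katsevich and Spokoiny (2025) | the same, in weighted norms |
| Katsevich (2023a) | fourth-order expansion, Gaussian concentration |
| Fischer et al. (2022) | Stein equation and regularity of its solutions |
| Present work | fundamental theorem of calculus along a rotation |

*Table 1: Proof techniques for the leading term.*

The simplest earlier proofs we know are those of Katsevich (2023b) and Katsevich and Spokoiny (2025). They make KGB's argument shorter and more flexible, but still rely on the theorem of Bakry and Émery (1985) in its version for convex domains. The recent analysis of skewed approximations by Peiretti and Kasprzak (2026) also uses a local log-Sobolev inequality.

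Fischer et al. (2022) use Stein's method to bound the total variation distance by a posterior expectation involving the difference of scores. Our inequality (B.4) is of this kind. They treat exponential families, require differentiability on the whole parameter space, and evaluate the expectation in specific models. Under KGB's assumptions the score need not exist outside a ball.

Several of our ingredients are classical.

- The rotation is the argument of Maurey and Pisier (Pisier, 1986). The bound it gives for indicators is the Gaussian $L^1$ Poincaré inequality.
- Modifying a posterior outside a ball is a known device. Nickl and Wang (2024) use it to build a log-concave surrogate.
- Our coupling is that of Rosenblatt (1952) and Knothe (1957). Integration by parts against a transport map appears in Gromov (1986) and Cordero-Erausquin (2002). Bolley et al. (2012) add the contributions of the optimal map and its inverse, as we do for the triangular map.
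- The Wasserstein–Fisher inequality that results from the coupling is known. Huggins et al. (2018) applied it to the Laplace approximation.

From KGB we keep the idea of estimating the gradient of the remainder, the posterior tail estimate, and the passage from local to global bounds in Section C.2. We reprove what we use. What we believe to be new is the combination in Appendix B, where a radial extension lets the rotation identity bound its own right-hand side.

### 1.4 Structure of the paper

Section 2 fixes the setting and Section 3 states the bounds. Section 4 checks that they imply KGB's. Section 5 outlines the proofs and Section 6 concludes. Appendices A and B prove the main theorem, and Appendix C proves its two companions.

## 2. Setup, assumptions and notation

### 2.1 Setup

Fix $n$, a prior probability density $\pi_0$ on $\mathbb R^d$ and a generalized log-likelihood $L_n:\mathbb R^d\to\mathbb R$. The posterior density is $\Pi_n=e^{L_n}\pi_0/z_n$, with $0<z_n<\infty$. Put $\overline L_n=\log\Pi_n$. Let $\hat\theta$ maximize $L_n$, let $\bar\theta$ maximize $\overline L_n$, and set

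$$\hat J=-\frac{L_n''(\hat\theta)}n,\qquad J=-\frac{\overline L_n''(\bar\theta)}n,\qquad \lambda=\lambda_{\min}(J),\qquad T=\operatorname{Tr}J^{-1}.$$

We compare

$$\mu=\text{the law of }\sqrt n(\theta-\bar\theta)\text{ for }\theta\sim\Pi_n\qquad\text{with}\qquad\gamma=\mathcal N(0,J^{-1}).$$

The distances are $\mathrm{TV}(\mu,\gamma)=\sup_A|\mu(A)-\gamma(A)|$ and $W_1(\mu,\gamma)=\sup_g|\int g\,d\mu-\int g\,d\gamma|$, the latter over 1-Lipschitz $g$. We write $\|\cdot\|$ for the Euclidean norm and for the operator norm of a matrix or trilinear form.

### 2.2 Assumptions

These are KGB's Assumptions 1–6. The constants $\delta,\bar\delta,M_2,\overline M_2,\hat M_1,\bar\kappa$ are positive, and $\hat J^p=\hat J+(\delta M_2/3)I$.

**Assumption 1.** The maximizer $\hat\theta$ exists and is unique. On $\{\|\theta-\hat\theta\|\le\delta\}$, $L_n$ is three times differentiable and $\|L_n'''\|\le nM_2$.

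**Assumption 2.** On the same ball, $\pi_0\ge1/\hat M_1$.

**Assumption 3.** The maximizer $\bar\theta$ exists and is unique. On $\{\|\theta-\bar\theta\|\le\bar\delta\}$, $\overline L_n$ is three times differentiable and $\|\overline L_n'''\|\le n\overline M_2$.

**Assumption 4.** We have $\|\hat\theta-\bar\theta\|<\bar\delta$, $\ T<n\bar\delta^2$ and $\operatorname{Tr}[(\hat J^p)^{-1}]<n\delta^2$.

**Assumption 5.** We have $\lambda>\bar\delta\,\overline M_2$.

**Assumption 6.** If $\|\theta-\hat\theta\|>\bar\delta-\|\hat\theta-\bar\theta\|$, then $L_n(\theta)\le L_n(\hat\theta)-n\bar\kappa$.

### 2.3 Additional notation

Put

$$r=\bar\delta\sqrt n,\qquad \varepsilon=\overline M_2/\sqrt n,\qquad B=\{x:\|x\|\le r\}.$$

Assumption 5 then reads $\varepsilon r<\lambda$. For a positive definite matrix $G$, define

$$\mathscr D(G,s)=\exp\Big[-\tfrac12\lambda_{\min}(G)\big(s-\sqrt{\operatorname{Tr}G^{-1}}\big)^2\Big].$$

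The Gaussian and posterior tail terms are, respectively,

$$D=\mathscr D(J,r),\qquad R=\frac{\hat M_1\det(\hat J^p)^{1/2}\,n^{d/2}e^{-n\bar\kappa}}{(2\pi)^{d/2}\big(1-\mathscr D(\hat J^p,\delta\sqrt n)\big)}.$$

## 3. Main results

### 3.1 Control over the total variation distance

**Theorem 1.** *Under Assumptions 1–6,*

$$\mathrm{TV}(\mu,\gamma)\le\sqrt{\frac\pi{32}}\;\frac{\sqrt\lambda\;\varepsilon T}{\lambda-\varepsilon r/2}+\max\{D,R\}.$$

*The bound remains valid if Assumption 5 is weakened to $\lambda>\bar\delta\,\overline M_2/2$.*

### 3.2 Control over the 1-Wasserstein distance

The companion bounds involve further constants. With $J^p=J+(\varepsilon r/3)I$ and $J^m=J-(\varepsilon r/3)I$, let

$$K=\frac{\sqrt3\,\varepsilon T}{2(\lambda-\varepsilon r)},\qquad H=\frac{\det(J^p)^{1/2}\det(J^m)^{-1/2}}{1-\mathscr D(J^p,r)},\qquad Q=H\operatorname{Tr}[(J^m)^{-1}],$$

$$N_k=\int_{\|\theta-\bar\theta\|>\bar\delta}\|\theta-\bar\theta\|^k\,\pi_0(\theta)\,d\theta .$$

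**Theorem 2.** *Under Assumptions 1–6,*

$$W_1(\mu,\gamma)\le K+\big(\sqrt Q+\sqrt n\,N_1\big)R+\Big(r+\sqrt{\frac\pi{2\lambda}}+\sqrt Q\Big)D.$$

### 3.3 Control over the difference of covariances

**Theorem 3.** *Under Assumptions 1–6,*

$$\sup_{\|v\|\le1}\Big|\int\langle v,x\rangle^2d\mu-\int\langle v,x\rangle^2d\gamma\Big|\le\frac{2K}{\sqrt{\lambda(1-D)}}+K^2+(Q+nN_2)R+\Big(r^2+\frac2\lambda+Q\Big)D.$$

## 4. Discussion of the bounds

### 4.1 Our bounds imply those of KGB

In our notation, the bound $A_1n^{-1/2}+2\bar{\mathscr D}(n,\bar\delta)+A_2n^{d/2}e^{-n\bar\kappa}$ of KGB's Theorem 17 equals

$$\frac{\sqrt3\,\varepsilon T}{4\sqrt{(\lambda-\varepsilon r)(1-D)}}+2D+2R.$$

Since $\lambda(\lambda-\varepsilon r)\le(\lambda-\varepsilon r/2)^2$, the first term in Theorem 1 is at most $\sqrt{\pi/6}<0.73$ times the first term here. Also $\max\{D,R\}\le2D+2R$. Hence Theorem 1 implies KGB's main theorem.

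The bounds in their Theorems 18 and 20 equal, respectively,

$$\frac K{\sqrt{1-D}}+\big(\sqrt{HQ}+\sqrt n\,B_4\big)R+\Big(r+\sqrt{\frac{2\pi}\lambda}+\sqrt{HQ}\Big)D$$

and

$$\frac{2K\sqrt T}{1-D}+\frac{K^2}{1-D}+(Q+nC_4)R+\Big(r^2+\frac{\sqrt{2\pi}}\lambda+Q\Big)D.$$

Here $B_4$ and $C_4$ are the integrals defining $N_1$ and $N_2$, taken over the larger set appearing in Assumption 6. Because $H\ge1$, $T\ge1/\lambda$ and $\sqrt{2\pi}>2$, Theorems 2 and 3 imply these bounds term by term.

### 4.2 Dependence on the dimension $d$

As $T\le d/\lambda$, all three of our leading terms are of order $d/\sqrt n$, up to model-dependent factors. KGB state the order $d^{3/2}/\sqrt n$ for second moments. The gain comes only from not replacing $\langle v,x\rangle^2$ by $\|x\|^2$ in one step, and their method would give it too.

We do not claim the best known constant in Theorem 1. The leading term of Katsevich and Spokoiny (2025) has $T+1/\lambda$ in place of KGB's $\sqrt3\,T$, and it can be smaller than ours when $\lambda T$ is large.

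## 5. Our proof techniques

### 5.1 The total variation distance

On $B$, the measure $\mu$ is proportional to $e^{-f}\gamma$, where the Taylor remainder $f$ satisfies $\|\nabla f(x)\|\le\varepsilon\|x\|^2/2$. We continue $f$ outside $B$ so that it is constant along rays, and let $\nu\propto e^{-f}\gamma$ on all of $\mathbb R^d$. Write $m=\int\|x\|^2d\nu$. The two applications of the rotation identity give

$$m\le T+\frac{\varepsilon r}{2\lambda}\,m,\qquad\quad \mathrm{TV}(\nu,\gamma)\le\sqrt{\frac\pi{32\lambda}}\;\varepsilon m.$$

We solve the first inequality for $m$ and substitute into the second. The normalizing constant of $\nu$ never has to be estimated. Nor does its tail: since $\mu$ and $\nu$ are proportional on $B$, one of them dominates the other there, and returning to $\mu$ costs only the tail mass of $\mu$ or of $\gamma$.

### 5.2 Means and covariances

For unbounded test functions the tail of $\nu$ would matter. To obtain KGB's tail terms, we condition both $\mu$ and $\gamma$ on $B$, as they do. We then couple the conditioned measures by matching conditional quantiles, one coordinate at a time. Integration by parts and the inequality $a+1/a\ge2$ show that the root mean square distance between the coupled vectors is at most $K$.

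## 6. Conclusions and future work

KGB's three main bounds follow from calculus and basic properties of the Gaussian law, with no loss in the constants. We have not treated their further results on the approximation centered at the maximum likelihood estimator. It would be interesting to know whether the rotation alone also gives Theorems 2 and 3 with the stated tail terms.

## Appendix A. Introductory arguments

### A.1 The Gaussian tail

The following is the standard Chernoff bound.

**Lemma 4.** *If $X\sim\mathcal N(0,G^{-1})$ and $s>\tau:=\sqrt{\operatorname{Tr}G^{-1}}$, then $\mathbb P(\|X\|>s)\le\mathscr D(G,s)$. In particular, $\gamma(B^c)\le D$.*

*Proof.* Let $\ell_i$ be the eigenvalues of $G$, let $\ell$ be the smallest, and put $a=\ell(1-\tau/s)$. Since $-\log(1-u)\le u/(1-u)$ for $0\le u<1$,

$$\log\mathbb Ee^{a\|X\|^2/2}=-\frac12\sum_i\log\Big(1-\frac a{\ell_i}\Big)\le\frac{a\tau^2}{2(1-a/\ell)}=\frac{a\tau s}2.$$

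Markov's inequality gives $\mathbb P(\|X\|>s)\le e^{-as(s-\tau)/2}=e^{-\ell(s-\tau)^2/2}$. ∎

### A.2 The posterior tail

**Lemma 5.** *If $\|\theta-\bar\theta\|>\bar\delta$, then $\Pi_n(\theta)\le R\,\pi_0(\theta)$. In particular, $\mu(B^c)\le R$.*

*Proof.* By the triangle inequality, Assumption 6 applies to such $\theta$. Hence

$$\Pi_n(\theta)\le e^{L_n(\hat\theta)-n\bar\kappa}\,\pi_0(\theta)/z_n.$$

Since $\hat\theta$ is a maximizer, $L_n'(\hat\theta)=0$ and $\hat J^p$ is positive definite. For $\|x\|\le\delta\sqrt n$, Taylor's theorem and Assumption 1 give $L_n(\hat\theta+x/\sqrt n)\ge L_n(\hat\theta)-x^\top\hat J^px/2$. By Assumptions 2 and 4 and Lemma 4,

$$z_n\ge\frac{e^{L_n(\hat\theta)}}{\hat M_1n^{d/2}}\int_{\|x\|\le\delta\sqrt n}e^{-x^\top\hat J^px/2}\,dx\ge\frac{e^{L_n(\hat\theta)}(2\pi)^{d/2}\big(1-\mathscr D(\hat J^p,\delta\sqrt n)\big)}{\hat M_1n^{d/2}\det(\hat J^p)^{1/2}}.$$

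The two displays together prove the claim. ∎

### A.3 The Taylor remainder

For $x\in B$, let

$$f(x)=\overline L_n(\bar\theta)-\overline L_n(\bar\theta+x/\sqrt n)-\tfrac12x^\top Jx.$$

Then $\mu$ is proportional to $e^{-f}\gamma$ on $B$. The function $f$ and its first two derivatives vanish at $0$, and $\|f'''\|\le\varepsilon$ by Assumption 3. Therefore, on $B$,

$$\|f''(x)\|\le\varepsilon\|x\|,\qquad\|\nabla f(x)\|\le\frac\varepsilon2\|x\|^2,\qquad|f(x)|\le\frac\varepsilon6\|x\|^3.\tag{A.1}$$

## Appendix B. Proof of Theorem 1

In place of Assumption 5, this appendix uses only $\varepsilon r<2\lambda$.

### B.1 The extension and the rotation identity

Let $P$ be the projection onto $B$, so that $Px=x$ on $B$ and $Px=rx/\|x\|$ elsewhere. Define

$$h=\frac{e^{-f\circ P}}{\int e^{-f\circ P}\,d\gamma},\qquad d\nu=h\,d\gamma.$$

The function $h$ is bounded and continuous, and it is continuously differentiable off the sphere $\partial B$. Off that sphere, the derivative of $P$ has norm at most $1$, so (A.1) gives

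$$\|\nabla h(x)\|\le\frac\varepsilon2\min\{\|x\|,r\}^2\,h(x).\tag{B.1}$$

We set $\nabla h=0$ on $\partial B$. Let $X,Y$ be independent with law $\gamma$, and put $X_t=X\cos t+Y\sin t$.

**Lemma 6.** *For every measurable $g$ of at most quadratic growth,*

$$\int g\,d\nu-\int g\,d\gamma=\int_0^{\pi/2}\mathbb E\big[g(X_t)\,\langle\nabla h(X),Y\rangle\big]\,dt.\tag{B.2}$$

*Proof.* Put $Y_t=X\sin t-Y\cos t=-\frac d{dt}X_t$. Almost surely, $\|X_t\|^2-r^2$ is a nonzero trigonometric polynomial in $t$, so $X_t\in\partial B$ for only finitely many $t\in[0,\pi/2]$. The fundamental theorem of calculus gives

$$h(X)-h(Y)=\int_0^{\pi/2}\langle\nabla h(X_t),Y_t\rangle\,dt.$$

Multiply by $g(X)$ and take expectations. Fubini's theorem applies because $\nabla h$ is bounded. Since $\mathbb Eh(Y)=1$, the left side becomes $\int g\,d\nu-\int g\,d\gamma$.

On the right side, write $X=X_t\cos t+Y_t\sin t$. The centered Gaussian pairs $(X_t,Y_t)$ and $(X,Y)$ have the same covariance, hence the same law. Replacing the former by the latter yields (B.2). ∎

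### B.2 Controlling the second moment

Let $m=\int\|x\|^2d\nu$, which is finite because $h$ is bounded. Take $g(x)=\|x\|^2$ in (B.2) and expand $\|X_t\|^2$. The terms that are odd in $Y$ have mean zero, which leaves

$$m-T=\int_0^{\pi/2}\sin(2t)\,dt\cdot\mathbb E\big[\langle X,Y\rangle\langle\nabla h(X),Y\rangle\big]=\mathbb E\langle J^{-1}X,\nabla h(X)\rangle.$$

We have $\|J^{-1}x\|\le\|x\|/\lambda$, and (B.1) gives $\|\nabla h(x)\|\le\frac{\varepsilon r}2\|x\|h(x)$. Hence $m-T\le\frac{\varepsilon r}{2\lambda}m$, that is,

$$m\le\frac{\lambda T}{\lambda-\varepsilon r/2}.\tag{B.3}$$

### B.3 Controlling the distance between $\nu$ and $\gamma$

Take $g=\mathbf 1_A$ in (B.2). Given $X$, the variable $\langle\nabla h(X),Y\rangle$ is centered normal with standard deviation at most $\|\nabla h(X)\|/\sqrt\lambda$. Its positive part therefore has conditional mean at most $\|\nabla h(X)\|/\sqrt{2\pi\lambda}$. Using (B.1) in the last step,

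$$\nu(A)-\gamma(A)\le\frac\pi2\,\mathbb E\langle\nabla h(X),Y\rangle_+\le\sqrt{\frac\pi{8\lambda}}\;\mathbb E\|\nabla h(X)\|\le\sqrt{\frac\pi{32\lambda}}\;\varepsilon m.\tag{B.4}$$

By passing to complements, a one-sided bound valid for all $A$ is a bound on the total variation distance. So (B.4) bounds $\mathrm{TV}(\nu,\gamma)$.

### B.4 Conclusion

On $B$ we have $\mu=c\,\nu$ for some constant $c>0$. If $c\le1$, then for every $A$,

$$\mu(A)-\gamma(A)\le\nu(A\cap B)-\gamma(A\cap B)+\mu(B^c).$$

If $c>1$, then for every $A$,

$$\gamma(A)-\mu(A)\le\gamma(A\cap B)-\nu(A\cap B)+\gamma(B^c).$$

In either case, Lemmas 4 and 5 give

$$\mathrm{TV}(\mu,\gamma)\le\mathrm{TV}(\nu,\gamma)+\max\{D,R\}.$$

Inserting (B.4) and (B.3) proves Theorem 1. ∎

## Appendix C. Proofs of Theorems 2 and 3

Write $\mu_B$ and $\gamma_B$ for $\mu$ and $\gamma$ conditioned on $B$.

### C.1 Controlling the inner region by a coupling

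**Lemma 7.** *Let $e^{-U}$ and $e^{-V}$ be probability densities on $B$, with $U,V\in C^1(B)$. There are random vectors $X\sim e^{-U}$ and $Y\sim e^{-V}$ such that*

$$\mathbb E\langle\nabla V(Y)-\nabla U(X),\,Y-X\rangle\le0.$$

*Proof.* Write $x_{<i}=(x_1,\dots,x_{i-1})$ and suppose $\|x_{<i}\|<r$. Under either law, the conditional density of the $i$-th coordinate given $x_{<i}$ is continuous and positive on the interval $x_i^2<r^2-\|x_{<i}\|^2$.

Define $y=S(x)$ successively. The coordinate $y_i$ is the point whose conditional distribution function under $e^{-V}$, given $y_{<i}$, has the same value as that of $x_i$ under $e^{-U}$, given $x_{<i}$. This construction has three properties.

1. $S_i$ depends only on $x_1,\dots,x_i$. As a function of $x_i$, it is continuous on the closed interval, and it has a continuous derivative $a_i>0$ on the open interval.
2. $S$ is a bijection of $\{x\in B:\|x_{<d}\|<r\}$ onto itself. This set contains the interior of $B$ and almost all of $\partial B$.
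3. $S^{-1}$ is given by the same construction with $U$ and $V$ exchanged. Its corresponding derivatives at $S(x)$ are $1/a_i(x)$.

Let $X\sim e^{-U}$ and $Y=S(X)$. Each $Y_i$ has the required conditional law given $Y_{<i}$, so $Y\sim e^{-V}$.

Integrate by parts along each chord of $B$ parallel to the $i$-th axis, and then integrate over the chords. With $\sigma$ denoting surface measure (counting measure if $d=1$), we obtain

$$\mathbb E\big[\partial_iU(X)(X_i-Y_i)\big]=\mathbb E[1-a_i(X)]-\int_{\partial B}\big(x_i-S_i(x)\big)\frac{x_i}r\,e^{-U}d\sigma.$$

This is legitimate because $a_i$ is positive and all other integrands are bounded. On $\partial B$ we have $\langle x-S(x),x\rangle\ge0$, since $\|S(x)\|\le r=\|x\|$. Summing over $i$, and then repeating the argument for $S^{-1}$, gives

$$\mathbb E\langle\nabla U(X),X-Y\rangle\le\sum_i\mathbb E[1-a_i(X)],\qquad\mathbb E\langle\nabla V(Y),Y-X\rangle\le\sum_i\mathbb E\Big[1-\frac1{a_i(X)}\Big].$$

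Add the two inequalities and use $a_i+1/a_i\ge2$. ∎

Apply Lemma 7 with $X\sim\gamma_B$ and $Y\sim\mu_B$. Then $\nabla V=\nabla U+\nabla f$, and (A.1) gives $V''=J+f''\succeq(\lambda-\varepsilon r)I$ on $B$. Hence

$$(\lambda-\varepsilon r)\,\mathbb E\|Y-X\|^2\le\mathbb E\langle\nabla V(Y)-\nabla V(X),Y-X\rangle\le-\mathbb E\langle\nabla f(X),Y-X\rangle.$$

Conditioning on $\|x\|\le r$ cannot increase the mean of $\|x\|^4$, so

$$\mathbb E\|\nabla f(X)\|^2\le\frac{\varepsilon^2}4\int\|x\|^4d\gamma=\frac{\varepsilon^2}4\big(T^2+2\operatorname{Tr}J^{-2}\big)\le\frac{3\varepsilon^2T^2}4.$$

The Cauchy–Schwarz inequality now yields

$$\mathbb E\|Y-X\|^2\le K^2.\tag{C.1}$$

We keep this coupling for the rest of the appendix.

### C.2 Adding the outer region

By (A.1), $|f(x)|\le\varepsilon r\|x\|^2/6$ on $B$. Since $\operatorname{Tr}[(J^p)^{-1}]\le T<r^2$, Lemma 4 gives

$$\mathbb E\|Y\|^2\le\frac{\int_{\mathbb R^d}\|x\|^2e^{-x^\top J^mx/2}\,dx}{\int_Be^{-x^\top J^px/2}\,dx}\le Q.$$

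Let $k\in\{1,2\}$ and $|g(x)|\le\|x\|^k$. We may assume $N_k<\infty$, since otherwise the corresponding theorem is trivial. Put $b=\mathbb Eg(Y)$, so that $|b|\le Q^{k/2}$ and $\int_B(g-b)\,d\mu=0$. Then

$$\int g\,d\mu-\int g\,d\gamma=\gamma(B)\,\mathbb E[g(Y)-g(X)]+\int_{B^c}(g-b)\,d\mu-\int_{B^c}(g-b)\,d\gamma.$$

Lemma 5 gives $\int_{B^c}\|x\|^kd\mu\le n^{k/2}N_kR$. Together with $\mu(B^c)\le R$ and $\gamma(B^c)\le D$, this shows that

$$\Big|\int g\,d\mu-\int g\,d\gamma\Big|\le\mathbb E|g(Y)-g(X)|+\big(Q^{k/2}+n^{k/2}N_k\big)R+Q^{k/2}D+\int_{B^c}|g|\,d\gamma.\tag{C.2}$$

It remains to bound the first and last terms.

### C.3 Proof of Theorem 2

Let $g$ be 1-Lipschitz. Subtracting a constant, we may assume $g(0)=0$, so (C.2) applies with $k=1$. Its first term is at most $K$ by (C.1).

By Lemma 4, $\gamma(\|x\|>r+s)\le De^{-\lambda s^2/2}$ for $s\ge0$. The last term is therefore at most

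$$\int_{B^c}\|x\|\,d\gamma=r\,\gamma(B^c)+\int_0^\infty\gamma(\|x\|>r+s)\,ds\le\Big(r+\sqrt{\frac\pi{2\lambda}}\Big)D.$$

Substituting both bounds into (C.2) proves the theorem. ∎

### C.4 Proof of Theorem 3

Let $g(x)=\langle v,x\rangle^2$ with $\|v\|\le1$, so (C.2) applies with $k=2$. We have

$$|g(Y)-g(X)|\le2|\langle v,X\rangle|\,\|Y-X\|+\|Y-X\|^2,\qquad\mathbb E\langle v,X\rangle^2\le\frac{v^\top J^{-1}v}{\gamma(B)}\le\frac1{\lambda(1-D)}.$$

By (C.1) and the Cauchy–Schwarz inequality, the first term of (C.2) is at most $2K/\sqrt{\lambda(1-D)}+K^2$.

The standard normal density $\varphi$ satisfies $\varphi(t+u)\le e^{-t^2/2}\varphi(u)$ for $t,u\ge0$. Integrating in $u$ shows that a standard normal $Z$ has $\mathbb P(|Z|>t)\le e^{-t^2/2}$. Thus $\gamma(g>s)\le e^{-\lambda s/2}$ for $s\ge 0$. Since $g\le r^2+(g-r^2)_+$,

$$\int_{B^c}g\,d\gamma\le r^2D+\int_{r^2}^\infty e^{-\lambda s/2}\,ds=r^2D+\frac2\lambda e^{-\lambda r^2/2}\le\Big(r^2+\frac2\lambda\Big)D.$$

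Substituting both bounds into (C.2) proves the theorem. ∎
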